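\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\di}{\mathtt{di}}
\newcommand{\cs}{\mathtt{cs}}
\newcommand{\cd}{\mathtt{cd}}
\newcommand{\cc}{\mathtt{cc}}
\newcommand{\ov}{\mathtt{ov}}
\newcommand{\code}{\mathrm{code}}

\title{Canonical Representations for Circular-Arc Graphs:\\
A Short Reduction and a Logspace Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandoo proved that computing canonical representations for circular-arc (CA)
graphs is logspace-reducible to the same task for vertex-colored restricted CA
matrices, which are intersection matrices with a special induced 4-cycle. We
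give a one-page proof: the cycle need not be found, because it can be inserted
along any arc. We then show that the oracle can be dropped. A short argument
about the edge classes of the overlap graph yields suitable flip sets for every
CA matrix. It follows that canonical representations for all CA graphs can be
computed in logspace.
\end{abstract}

\section{Introduction}

Take finitely many arcs of a circle, and form a graph with one vertex for each
arc and one edge for each two arcs that meet. The graphs that arise in this way
are the circular-arc (CA) graphs. An assignment of arcs to the vertices of a
graph $G$ that produces $G$ is a CA representation, and its set of arcs is a CA
model. If the arcs leave a point uncovered, the circle can be cut there and $G$
is an interval graph.

The canonical representation problem asks for a representation of a given CA
graph such that isomorphic graphs receive the same model. An algorithm for it
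both recognizes CA graphs and tests them for isomorphism.

Isomorphism of interval graphs can be tested in linear time~\cite{lb}, and
canonical representations can be computed in logspace for interval
graphs~\cite{kklv}, proper CA graphs~\cite{kkv12} and Helly CA
graphs~\cite{kkv13}. The general case has been much harder. Hsu's isomorphism
test~\cite{hsu} was refuted in~\cite{cur}. Polynomial-time tests were announced
in 2019 by Nedela, Ponomarenko and Zeman~\cite{npz} and by
Krawczyk~\cite{kra19}, who later obtained linear-time canonization from a
description of all normalized models~\cite{kra24}. Regarding space, Chandoo gave
a parameterized logspace algorithm~\cite{cha16} and then proved that the
canonical representation problem for CA graphs is logspace-reducible to the one
for vertex-colored restricted CA matrices~\cite{cha17}. His proof analyzes
triangles of overlapping arcs, introduces uniform and $\Delta$-uniform CA
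graphs, canonizes the latter by means of interval matrices, and locates a
suitable induced 4-cycle in each of the remaining graphs.

We give a direct proof of this reduction (Theorem~\ref{thm:red}). Pick any arc,
flip the arcs that contain both of its endpoints, and add a near-copy of it and
two near-copies of its complement. The four arcs form the required cycle. This
needs no classification of CA graphs, and the only result it relies on is the
standard passage from graphs to matrices.

We then prove more: canonical representations for all CA graphs can be computed
in logspace (Theorem~\ref{thm:log} and Corollary~\ref{cor:log}). To our
knowledge this was open. It contains the reduction, as well as the algorithms
of~\cite{cha17} for uniform CA graphs (polynomial time) and for CA graphs
without induced 4-cycles (logspace). This second proof uses two further results,
namely Reingold's connectivity algorithm~\cite{rei} and the algorithm for
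interval matrices~\cite{kkv13} on which \cite{cha17} also builds. Neither proof
uses a lemma of~\cite{cha17}.

Several of our tools come from earlier work. Flipping arcs in a matrix is due to
McConnell~\cite{mcc}. Recording the flips by colors and minimizing over a family
of candidates is the method of K\"obler, Kuhnert and Verbitsky~\cite{kkv13} and
Chandoo~\cite{cha16,cha17}. Francis, Hell and Stacho~\cite{fhs} add
complementary arcs for a different purpose. Edge classes are due to
Gallai~\cite{gal}, and related forcing rules for arcs appear in~\cite{mcc,fhs}.
Distinguishing cases by the connectivity of the overlap graph and of its
complement follows Hsu~\cite{hsu} and Krawczyk~\cite{kra19,kra24}. What we add
is the inserted cycle (Lemma~\ref{lem:gadget}) and the observation that a single
cut of the overlap graph determines a flip set (Lemma~\ref{lem:cut}), so that no
description of all models is needed.

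Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:res} proves the
reduction. The rest of the paper is independent of Section~\ref{sec:res}.
Section~\ref{sec:flip} explains how a flip set leads to a representation, and
Section~\ref{sec:ov} finds the flip sets and gives the logspace algorithm.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and $N[v]$ is the closed neighborhood of $v$. A
vertex $v$ is universal if $N[v]$ is the whole vertex set, and $u,v$ are twins
if $N[u]=N[v]$. Colors are strings, and isomorphisms preserve them. For a
coloring $c$ and a vertex set $X$, the coloring $c_X$ gives $v$ the color $c(v)$
together with a bit that tells whether $v\in X$.

\paragraph{Logspace Computations and Reductions.}
Logspace-computable functions can be composed, and they can be applied to every
entry of a list of polynomial length. The connected components of an undirected
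graph can be computed in logspace~\cite{rei}.

The reduction in Section~\ref{sec:res} writes down a list of queries, receives
the list of answers, and computes its output from them. The proof
in~\cite{cha17} uses the oracle in the same way, with up to one query per
ordered induced 4-cycle. The formal definition given there allows only a
constant number of oracle calls. Corollary~\ref{cor:log} gives the reduction in
that sense too, even if each call may contain only one matrix.

\paragraph{Arcs, Models and Intersection Matrices.}
An arc $A$ is closed and runs clockwise from its left endpoint $l(A)$ to its
right endpoint $r(A)$. All endpoints in a model are distinct. A model with $n$
arcs is written down by numbering the endpoints $1,\dots,2n$ clockwise and
listing the pairs $(l(A),r(A))$ in increasing order. In a \emph{colored model}
each pair also carries the color of its vertex. A method of computing
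representations is \emph{canonical} if isomorphic inputs receive the same
colored model. It makes no difference if equality is required only up to
rotation and reflection, since one can pass to the least of the $4n$ resulting
lists.

An ordered pair of arcs $A,B$ has one of five types: they are disjoint ($\di$),
$A$ contains $B$ ($\cs$), $A$ is contained in $B$ ($\cd$), together they cover
the circle ($\cc$), or none of these holds and they \emph{overlap} ($\ov$). Two
arcs overlap iff their endpoints alternate. In that case each contains exactly
one endpoint of the other, and $l(B)\in A$ iff $l(A)\notin B$. For the types
$\cs$ and $\cc$ the arc $A$ contains both endpoints of $B$, and we say that $A$
\emph{encloses} $B$. For the types $\cd$ and $\di$ it contains neither.

A \emph{representation} of a square matrix $\lambda$ with index set $V$ assigns
an arc $\rho(v)$ to each vertex $v\in V$ such that $\rho(u),\rho(v)$ have type
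$\lambda_{u,v}$ whenever $u\neq v$. A \emph{CA matrix} is a matrix with a
representation, and an \emph{interval matrix} is one with a representation that
leaves a point uncovered. We apply the words `overlap' and `enclose' to vertices
according to their entries, and call two vertices \emph{adjacent} if their entry
is not $\di$. When $\rho$ is fixed we write $l(v)$ and $r(v)$ for the endpoints
of $\rho(v)$.

The \emph{neighborhood matrix} $\lambda_G$ of a graph $G$ has, at distinct
vertices $u,v$, the first of the following entries that applies:
\begin{itemize}
\item $\di$ if $u$ and $v$ are not adjacent in $G$;
\item $\cd$ if $N[u]\subsetneq N[v]$, and $\cs$ if $N[v]\subsetneq N[u]$;
\item $\cc$ if $N[w]\subseteq N[u]$ for all $w\notin N[v]$ and
      $N[w]\subseteq N[v]$ for all $w\notin N[u]$;
\item $\ov$ otherwise.
\end{itemize}

\begin{lemma}[{\cite[Cor.~2.3]{hsu}}]\label{lem:hsu}
If $G$ is a CA graph without twins and without universal vertices, then
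$\lambda_G$ is a CA matrix.
\end{lemma}

This normalization lemma is not affected by the error in~\cite{hsu}, and it also
underlies \cite{cha17,fhs,kra24}. It has the following standard consequence.

\begin{lemma}\label{lem:graphs}
The canonical representation problem for CA graphs is logspace-reducible, with
one query, to the one for vertex-colored CA matrices.
\end{lemma}
\begin{proof}
Delete the universal vertices of $G$. Keep one vertex from each remaining class
of twins and color it with the size of its class. The resulting colored graph
$(G_0,c)$ has no twins and no universal vertices, and its isomorphism type
depends only on that of $G$. By Lemma~\ref{lem:hsu} we may ask for a canonical
representation of $(\lambda_{G_0},c)$, which also represents $G_0$. Replace each
arc of color $k$ by $k$ nested near-copies, one for each vertex of its class.
For each universal vertex add an arc that starts before and ends after all other
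endpoints in the numbering. This represents $G$, and the model depends only on
the colored model we received and on the number of universal vertices.
\end{proof}

\paragraph{Flipping Arcs.}
To \emph{flip} an arc is to exchange its two endpoints, so that it runs along
the other part of the circle. Flipping preserves overlaps. The type of a
non-overlapping pair $A,B$ amounts to two bits, namely whether $A$ encloses $B$
and whether $B$ encloses $A$. Flipping $A$ changes the first bit and keeps the
second. Hence the matrix $\lambda^{(X)}$ that results from flipping the arcs of
a vertex set $X$ can be computed from $\lambda$ and $X$ in logspace, without
knowing a representation~\cite{mcc}. Flipping $X$ turns representations of
$\lambda$ into representations of $\lambda^{(X)}$ and vice versa.

\section{Restricted CA Matrices}\label{sec:res}

We show that every CA matrix becomes restricted after some flips and the
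addition of three vertices.

\begin{definition}[\cite{cha17}]\label{def:res}
A CA matrix is \emph{restricted} if it has an induced 4-cycle $C=(u,w,w',u')$
such that every vertex $x$ outside $C$ satisfies two conditions:
\begin{enumerate}
\item The set of neighbors of $x$ in $C$ is not $\{u,w\}$, not $\{u',w'\}$ and
      not a singleton.
\item If $x$ is adjacent to all of $C$, then it overlaps all of $C$.
\end{enumerate}
\end{definition}

Let $\lambda$ be a CA matrix and let $a$ be any of its vertices. Let $X_a$ be
the set of vertices that enclose $a$, and put $\mu=\lambda^{(X_a)}$. No vertex
encloses $a$ in $\mu$, so $\mu_{x,a}\in\{\cd,\di,\ov\}$ for all $x\neq a$. Write
$u=a$, and extend $\mu$ to a matrix $\lambda_a$ with three new vertices
$u',w,w'$. In the cycle $(u,w,w',u')$ consecutive vertices overlap and opposite
ones are disjoint. The entries of an old vertex $x\neq a$ with the cycle are
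given by the following table.
\[
\begin{array}{c|cccc}
 & u & u' & w & w'\\ \hline
\mu_{x,a}=\cd & \cd & \cd & \di & \di\\
\mu_{x,a}=\di & \di & \di & \cd & \cd\\
\mu_{x,a}=\ov & \ov & \ov & \ov & \ov
\end{array}
\]

\begin{lemma}\label{lem:gadget}
The matrix $\lambda_a$ is a restricted CA matrix.
\end{lemma}
\begin{proof}
The two conditions of Definition~\ref{def:res} can be read off the table, so we
only need a representation. Take a representation of $\mu$. Its endpoints appear
clockwise as $l(a)\,I\,r(a)\,O$ for some sequences $I$ and $O$. Replace this by
\[
r(w')\;l(u)\;r(w)\;l(u')\quad I\quad r(u)\;l(w')\;r(u')\;l(w)\quad O .
\]
Then $u,w,w',u'$ have the prescribed types among themselves. The stretch $I$
lies inside $u$ and $u'$ and outside $w$ and $w'$, and the reverse holds for
$O$. An arc that was contained in $a$ runs within $I$, an arc that was disjoint
from $a$ runs within $O$, and an arc that overlapped $a$ has one endpoint in
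each. These are the three rows of the table.
\end{proof}

\begin{theorem}\label{thm:red}
The canonical representation problem for vertex-colored CA matrices, and hence
the one for CA graphs, is logspace-reducible to the canonical representation
problem for vertex-colored restricted CA matrices.
\end{theorem}
\begin{proof}
Let $(\lambda,c)$ be given. For each vertex $a$, color the old vertices of
$\lambda_a$ by $c_{X_a}$, give the three new vertices one reserved color, and
ask the oracle for a canonical representation $\sigma_a$. Deleting the three new
arcs from $\sigma_a$ and flipping the arcs of $X_a$ gives a representation
$\rho_a$ of $\lambda$. Output a $\rho_a$ whose colored model is
lexicographically least. All of this takes logspace.

The colors show which arcs are deleted and which are flipped. So the colored
model of $\rho_a$ is a function of the colored model of $\sigma_a$. An
isomorphism $\pi$ from $(\lambda,c)$ to $(\lambda',c')$ extends to an
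isomorphism between the colored matrices $\lambda_a$ and $\lambda'_{\pi(a)}$, so
these two queries are answered with the same colored model. Thus both inputs
lead to the same set of colored models, and to the same least one. The statement
for graphs follows by Lemma~\ref{lem:graphs}.
\end{proof}

\section{Flip Sets}\label{sec:flip}

We now turn to removing the oracle. This section describes the flip trick
of~\cite{kkv13,cha17} in the form that we need.

\begin{definition}
A vertex set $X$ of a CA matrix $\lambda$ is a \emph{flip set} if
$\lambda^{(X)}$ is an interval matrix.
\end{definition}

If $\rho$ represents $\lambda$ and the point $p$ is not an endpoint, then
$\{v \mid p\in\rho(v)\}$ is a flip set, because flipping it uncovers $p$.

\begin{theorem}[{\cite[Thm.~5.5]{kkv13}}]\label{thm:kkv}
Given an interval matrix, one can compute in logspace a representation by
intervals on a line such that isomorphic matrices receive the same model.
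\end{theorem}

It is noted in~\cite{cha17} that the proof of this theorem can be modified to
allow colors. The colored version also follows from the statement alone.

\begin{lemma}\label{lem:colors}
Theorem~\ref{thm:kkv} also holds for vertex-colored interval matrices.
\end{lemma}
\begin{proof}
Given $(\mu,c)$, number the colors that occur $2,3,\dots$ in lexicographic
order, and let $k(v)$ be the number of $c(v)$. Form $\mu^*$ by replacing each
$v$ with copies $v^0,v^1,\dots,v^{k(v)}$. Copies of different vertices inherit
their entry from $\mu$. The copy $v^0$ contains the other copies of $v$, and
these overlap pairwise. This is an interval matrix, since each interval can be
replaced by near-copies arranged in this way.

Call two vertices of $\mu^*$ siblings if they overlap and have the same entry
with every third vertex. Any two of $v^1,\dots,v^{k(v)}$ are siblings. There are
no other siblings: if $v\neq w$ and $w^j$ overlaps $v^i$, then $w^j$ overlaps
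every copy of $v$, whereas $v^i$ contains or is contained in another copy of
$v$. So the groups $\{v^1,\dots,v^{k(v)}\}$ can be recognized in any model of
$\mu^*$, and their sizes give the colors.

Apply Theorem~\ref{thm:kkv} to $\mu^*$ and assign to $v$ the interval of its
group that starts first. This represents $\mu$. The colored model depends only
on the model of $\mu^*$ and on the set of colors, and isomorphic inputs agree in
both.
\end{proof}

For a flip set $X$ of $(\lambda,c)$, apply Lemma~\ref{lem:colors} to
$(\lambda^{(X)},c_X)$ and flip the arcs of $X$ back. This gives a representation
$\rho_X$ of $\lambda$. Let $\code(\lambda,c,X)$ be its model, colored by $c_X$.

\begin{lemma}\label{lem:code}
Flip sets can be recognized, and $\rho_X$ can be computed, in logspace. For flip
sets $X$ of $\lambda$ and $X'$ of $\lambda'$ we have
$\code(\lambda,c,X)=\code(\lambda',c',X')$ iff $(\lambda,c_X)$ and
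$(\lambda',c'_{X'})$ are isomorphic.
\end{lemma}
\begin{proof}
To test $X$, run the algorithm of Lemma~\ref{lem:colors} on
$(\lambda^{(X)},c_X)$, stop it if it exceeds its time or space bound, and check
whether the output is an interval representation of $\lambda^{(X)}$. An
isomorphism from $(\lambda,c_X)$ to $(\lambda',c'_{X'})$ maps $X$ to $X'$, so it
is also an isomorphism between the flipped matrices. These receive the same
colored model, and the colors show which arcs to flip back. Conversely, a
colored model determines its colored matrix up to isomorphism.
\end{proof}

It therefore suffices to find a flip set whose code depends only on the
isomorphism type of $(\lambda,c)$.

\section{Overlap Graphs and Canonical Flip Sets}\label{sec:ov}

Let $(\lambda,c)$ be a vertex-colored CA matrix whose vertex set $V$ has at
least two elements. Its \emph{overlap graph} $H$ has vertex set $V$ and an edge
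for each overlapping pair. The matrix tells us whether an arc contains a given
endpoint of another arc, unless the two overlap. We first see how these missing
bits force one another. We then find flip sets, treating separately the cases
where the complement of $H$ is connected and where it is not.

\begin{definition}
Two distinct edges $ux$ and $vx$ of a graph are \emph{linked} if $uv$ is not an
edge. The \emph{edge classes} are the classes of the equivalence relation
generated by being linked.

The \emph{forcing graph} $\Gamma$ of $\lambda$ has as vertices the ordered pairs
$(u,v)$ for which $uv$ is an edge of $H$. It has two edges for every two linked
edges $ux,vx$ of $H$. If $\lambda_{u,v}\in\{\cs,\cd\}$, they join $(u,x)$ to
$(v,x)$ and $(x,u)$ to $(x,v)$. If $\lambda_{u,v}\in\{\di,\cc\}$, they join
$(u,x)$ to $(x,v)$ and $(x,u)$ to $(v,x)$.
\end{definition}

Given a representation $\rho$, call a vertex $(u,v)$ of $\Gamma$ \emph{true} if
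$l(v)\in\rho(u)$ and \emph{false} otherwise. Exactly one of $(u,v)$ and $(v,u)$
is true. In particular, $(v,u)$ is true iff $r(v)\in\rho(u)$.

\begin{lemma}\label{lem:force}
For every representation of $\lambda$ and every edge class $E$ of $H$, the true
pairs on the edges of $E$ form a component of $\Gamma$, and so do the false
pairs.
\end{lemma}
\begin{proof}
Let $ux$ and $vx$ be linked. The arcs of $u$ and $v$ each contain exactly one
endpoint of $x$. If they are nested, they contain the same one. If they are
disjoint or cover the circle, they contain different ones. In both cases
$\Gamma$ joins the true pair on $ux$ to the true pair on $vx$, and the false
pair to the false pair. All edges of $\Gamma$ arise in this way.
\end{proof}

The next lemma is a special case of Gallai's decomposition theorem~\cite{gal}.
We include a proof, based on the usual triangle argument, to show that little of
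that theory is needed.

\begin{lemma}\label{lem:gallai}
Let $G$ be a graph with at least two vertices. If $G$ and its complement are
connected, then deleting a suitable edge class disconnects $G$.
\end{lemma}
\begin{proof}
Choose an edge class whose set $S$ of incident vertices is as large as possible.
Call its edges red and all other edges blue. We make two observations.
\begin{enumerate}
\item[(i)] If $uv$ is blue and $vw$ is red, then $uw$ is an edge. Otherwise $uv$
and $vw$ would be linked.
\item[(ii)] If $uv$ and $uw$ are blue and $vw$ is red, then $u$ is adjacent to
all of $S$, and in particular $u\notin S$. Indeed, let $vx$ be linked with $vw$.
Then $vx$ is red, so $ux$ is an edge by~(i). It is linked with $uw$ and hence
blue. The same holds with $v$ and $w$ exchanged. So the property that both ends
are joined to $u$ by blue edges spreads from $vw$ to every red edge.
\end{enumerate}

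We claim that $S$ contains all vertices. All edges at a vertex outside $S$ are
blue, so by (i) and (ii) such a vertex is adjacent to all of $S$ or to none of
$S$. Let $J$ and $K$ be the sets of vertices of these two kinds. An edge $uv$
with $u\in J$ and $v\in K$ would be linked with $us$ for every $s\in S$,
contrary to the choice of $S$. So no edge leaves $K$, and $K$ is empty because
$G$ is connected. Then $J$ is empty because the complement is connected.

Now fix a vertex $w$ and let $M$ be the set of vertices joined to $w$ by a red
edge. This set is non-empty and does not contain $w$. If $v\in M$ and $uv$ is
blue, then $uw$ is an edge by~(i), and it is red by~(ii) since $u\in S$. Thus no
blue edge leaves $M$.
\end{proof}

\begin{definition}\label{def:cand}
Let $D$ be a component of $\Gamma$ or the empty set. Let $H-D$ be the graph $H$
without the edges that underlie the pairs in $D$. For $x\in V$ put
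\begin{align*}
L_D(x)&=\{v \mid v\text{ encloses }x\text{ or }(v,x)\in D\},\\
R_D(x)&=\{v \mid v\text{ encloses }x\text{ or }(x,v)\in D\}.
\end{align*}
The family $f(\lambda)$ consists of the sets
\[
\bigl(L_D(z)\cap M\bigr)\cup\bigl(Y\setminus M\bigr)
\]
for all choices of $D$, a component $M$ of $H-D$, vertices $z\notin M$ and
$y\in M$, and $Y\in\{L_D(y),R_D(y)\}$.
\end{definition}

For $n=|V|$ this family has $O(n^4)$ members, since $D$ and $y$ determine $M$,
and it can be listed in logspace. Its definition does not refer to vertex names,
so every isomorphism from $\lambda$ to $\lambda'$ maps $f(\lambda)$ onto
$f(\lambda')$.

\begin{lemma}\label{lem:cut}
If the complement of $H$ is connected, then $f(\lambda)$ contains a flip set.
\end{lemma}
\begin{proof}
Fix a representation $\rho$. If $H$ is disconnected, let $D=\emptyset$.
Otherwise let $D$ be the set of true pairs on an edge class given by
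Lemma~\ref{lem:gallai}. This is a component of $\Gamma$ by
Lemma~\ref{lem:force}. In either case $H-D$ is disconnected. Let $M$ be one of
its components. If exactly one of two vertices $v,x$ lies in $M$, then either
they do not overlap or the true pair on $vx$ belongs to $D$. Therefore
\begin{equation}\label{eq:ends}
l(x)\in\rho(v)\iff v\in L_D(x),\qquad r(x)\in\rho(v)\iff v\in R_D(x).
\end{equation}

Pick $z\notin M$. Walk clockwise from $l(z)$ to the first point $q$ that is an
endpoint of some $y\in M$. Let $Y=L_D(y)$ if $q=l(y)$, and $Y=R_D(y)$ if
$q=r(y)$. Let $p$ be a point strictly between $q$ and the endpoint preceding it.
\begin{itemize}
\item Let $v\in M$. The walk from $l(z)$ to $p$ passes no endpoint of $v$. So
$p\in\rho(v)$ iff $l(z)\in\rho(v)$, which by \eqref{eq:ends} means
$v\in L_D(z)$.
\item Let $v\notin M$. The walk from $p$ to $q$ meets no endpoint of $v$. So
$p\in\rho(v)$ iff $q\in\rho(v)$, which by \eqref{eq:ends} means $v\in Y$.
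\end{itemize}
Hence the flip set $\{v\mid p\in\rho(v)\}$ equals
$(L_D(z)\cap M)\cup(Y\setminus M)$.
\end{proof}

In the remaining case an invariant family, as sought in~\cite{cha17}, may have
to be exponentially large. Consider the matrix with $k$ pairs of disjoint
vertices in which all other entries are $\ov$. An interval matrix has no
$\cc$-entry and no induced 4-cycle, so a flip set contains exactly one vertex
from each of at least $k-1$ pairs. It then has at least $2^{k-1}$ images under
automorphisms. We avoid this by choosing one flip set that is canonical only up
to automorphisms.

\begin{lemma}\label{lem:join}
If the complement of $H$ is disconnected, then one can compute in logspace a
flip set $X$ such that $\code(\lambda,c,X)$ depends only on the isomorphism type
of $(\lambda,c)$.
\end{lemma}
\begin{proof}
Let $V_1,\dots,V_m$ be the components of the complement of $H$, and let
$(\lambda_i,c_i)$ be the colored submatrix on $V_i$. Vertices in different
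components overlap.

Fix a representation $\rho$, an index $i$ and a vertex $z\notin V_i$. Split
$V_i$ into the set $P_i$ of vertices whose arcs contain $l(z)$ and the set $Q_i$
of those whose arcs contain $r(z)$. One of the two may be empty. As in the proof
of Lemma~\ref{lem:force}, two non-overlapping vertices of $V_i$ are in the same
part iff their entry is $\cs$ or $\cd$. Since $V_i$ is connected in the
complement of $H$, the unordered pair $\{P_i,Q_i\}$ is determined by
$\lambda_i$. For the same reason all edges $vz$ with $v\in V_i$ lie in one edge
class. So $u$ and $v$ are in the same part iff $(u,z)$ and $(v,z)$ are in the
same component of $\Gamma$, and $\{P_i,Q_i\}$ can be computed in logspace.

After flipping either part, all arcs of $V_i$ miss one endpoint of $z$ and
contain the other. Cutting the circle at the former gives an interval
representation in which all left endpoints precede all right endpoints. Thus
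both parts are flip sets of $\lambda_i$. Let $X_i$ be a part for which
$\code(\lambda_i,c_i,X_i)$ is least, and put $X=X_1\cup\dots\cup X_m$.

To see that $X$ is a flip set, write the interval representation of
$\lambda_i^{(X_i)}$ just found as $\alpha_i\beta_i$, where $\alpha_i$ lists the
left endpoints and $\beta_i$ the right endpoints. The sequence
\[
\alpha_1\cdots\alpha_m\,\beta_1\cdots\beta_m
\]
keeps the types within each $V_i$ and makes intervals from different components
overlap. So it represents $\lambda^{(X)}$.

Finally, an isomorphism from $(\lambda,c)$ to $(\lambda',c')$ maps each $V_i$ to
a component, which we number $V'_i$, and maps $\{P_i,Q_i\}$ to $\{P'_i,Q'_i\}$.
By Lemma~\ref{lem:code} the two least codes agree. By the same lemma there is an
isomorphism from $(\lambda_i,c_i)$ to $(\lambda'_i,c'_i)$ that maps $X_i$ to
$X'_i$. All entries between different components are $\ov$, so the union of
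these isomorphisms is an isomorphism from $(\lambda,c_X)$ to
$(\lambda',c'_{X'})$. Hence $X$ and $X'$ have the same code.
\end{proof}

\begin{theorem}\label{thm:log}
Canonical representations for vertex-colored CA matrices can be computed in
logspace.
\end{theorem}
\begin{proof}
Matrices with at most one vertex are trivial. Otherwise test whether the
complement of $H$ is connected; isomorphic inputs give the same answer. If it is
connected, let $X$ be a flip set in $f(\lambda)$ with least code. One exists by
Lemma~\ref{lem:cut}. Since isomorphisms preserve $f$, Lemma~\ref{lem:code} shows
that this code depends only on the isomorphism type of $(\lambda,c)$. If it is
disconnected, take $X$ from Lemma~\ref{lem:join}. In both cases output $\rho_X$.
Its colored model is $\code(\lambda,c,X)$ without the bits that mark $X$, so it
is canonical.
\end{proof}

\begin{corollary}\label{cor:log}
Canonical representations for CA graphs can be computed in logspace. Recognition
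and isomorphism of CA graphs are in logspace, and the reduction of
Theorem~\ref{thm:red} can be carried out without any oracle call.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:graphs} with Theorem~\ref{thm:log}. To test isomorphism,
compare the two models. To recognize CA graphs, run the algorithm on an
arbitrary graph within its time and space bounds, and check whether the output
represents that graph.
\end{proof}

\section{Further Research}

The space bound cannot be expected to improve, because isomorphism is
logspace-hard already for interval graphs~\cite{kklv}. We have made no attempt
to keep the running time low, and it would be interesting to know whether a
single cut as in Lemma~\ref{lem:cut} also leads to a simpler linear-time
algorithm than that of~\cite{kra24}. A short proof of Theorem~\ref{thm:kkv},
perhaps by means of the forcing graph, would make the logspace algorithm easier
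to present from scratch. Finally, overlap graphs of CA matrices are circle
graphs, but Lemma~\ref{lem:force} depends on knowing on which side of a chord
each non-crossing chord lies. One may ask whether a similar argument works for
circle graphs, where this information is not given.

\end{document}
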